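\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rca}{\mathbf{RCA}}
\newcommand{\aca}{\mathbf{ACA}}
\newcommand{\atr}{\mathbf{ATR}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Col}{\mathsf{C}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\conc}{{}^\frown}

\title{Collapsing principles for arbitrary dilators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A.~Freund has characterized arithmetical transfinite recursion by a collapsing principle for the polynomial $1+\beta\cdot(\beta+\alpha)$, and he has determined the strength of three similar principles. We extend this analysis to arbitrary dilators, by matching collapsing principles with iterated $\omega$-model reflection. As an application, every set lies in a countable coded $\omega$-model of $\Pi^1_2$-bar induction precisely if each ordinal $\alpha$ admits an ordinal $\beta$ with a Bachmann-Howard collapse of $(1+\beta)^\alpha$ into~$\beta$. Each further exponentiation to the base $1+\beta$ corresponds to one more set quantifier in the scheme of bar induction.
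\end{abstract}

\keywords{Reverse mathematics, well-ordering principles, dilators, Bachmann-Howard fixed points, $\omega$-model reflection, bar induction}
\subjclass[2020]{03B30, 03F15, 03F35}

\maketitle

\section{Introduction}

A collapsing principle asserts that a transformation $T$ of linear orders has a well-founded fixed point in a weak sense: for some well-order $Y$ there is a map from $T(Y)$ to $Y$ that is increasing up to a side condition. We study the strength of these principles in reverse mathematics (see~\cite{simpson} for background).

The transformations that we consider go back to J.-Y.~Girard~\cite{girard}. A \emph{predilator} is a functor $T$ on linear orders and embeddings, with a natural assignment of finite supports $\supp(\sigma)\subseteq Y$ to the elements $\sigma\in T(Y)$, such that $\sigma$ lies in the range of $T(f)$ whenever $\supp(\sigma)$ is contained in the range of~$f$. It is a \emph{dilator} if it preserves well-foundedness. In second order arithmetic, predilators are coded by their restrictions to finite orders, as in~\cite{freund-computable}. Sums and products are formed pointwise, and $X\times Y$ carries the lexicographic order in which the first entry dominates. We identify a linear order with the constant predilator that it determines. An inequality such as $\supp(\sigma)<y$ is meant to hold for each element of the set.

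\begin{definition}[\cite{freund-equivalence}]\label{def:collapse}
A \emph{Bachmann-Howard collapse} for a predilator $T$ is a function $\vartheta:T(Y)\to Y$ with the following properties:
\begin{enumerate}[label=(C\arabic*)]
\item if we have $\sigma<\tau$ and $\supp(\sigma)<\vartheta(\tau)$, then we have $\vartheta(\sigma)<\vartheta(\tau)$,
\item we have $\supp(\sigma)<\vartheta(\sigma)$ for all $\sigma\in T(Y)$.
\end{enumerate}
In this situation $Y$ is a \emph{Bachmann-Howard fixed point} of~$T$.
\end{definition}

We call $T$ \emph{collapsible} if it has a well-founded Bachmann-Howard fixed point. Our point of departure is the following result.

\begin{theorem}[{A.~Freund~\cite[Corollary~1.5]{freund-predicative}}]\label{thm:freund}
Over $\rca_0$, arithmetical transfinite recursion is equivalent to the statement that $Y\mapsto 1+(Y+X)\times Y$ is collapsible for each well-order~$X$.
\end{theorem}

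The same paper shows that $1+X\times Y$, $1+Y^2+X$ and $1+2\times Y^2+X$ correspond to $\aca_0$, to $\aca_0^+$ and to the existence of $\omega$-models of $\atr_0$, respectively~\cite[Corollaries~2.3, 2.7 and~3.6]{freund-predicative}. In all four cases, a minimal fixed point is identified with a notation system of known strength. Such a system is available for few transformations only. We will pass from collapsing functions to $\omega$-models directly, without computing order types. This allows us to treat all dilators.

It helps to picture a dilator $T$ as the class-sized order $T(\mathrm{Ord})$. The proper initial segments of that order are again given by dilators:

\begin{definition}\label{def:segment}
Consider a predilator $T$, a linear order $A$ and $\sigma\in T(A)$. We view $T(A)$ as a suborder of $T(A+Y)$ and define predilators $T[A]$ and $T[A,\sigma]$ by
\begin{equation*}
T[A](Y)=T(A+Y),\qquad T[A,\sigma](Y)=\{\tau\in T(A+Y)\mid\tau<\sigma\},
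\end{equation*}
where supports are intersected with~$Y$. If $A$ is a well-order, then $T[A,\sigma]$ is called a \emph{segment} of~$T$. Elements with empty support are \emph{constants}. The \emph{tail} of $T$ consists of the constants that lie above all non-constant elements, and $T^\circ$ is the result of removing the tail. We write $\Col(T)$ for the statement
\begin{equation*}
\text{``$T$ is a dilator and $T+X$ is collapsible for every well-order $X$''.}
\end{equation*}
\end{definition}

By a \emph{Turing ideal} we mean a countable coded $\omega$-model of~$\rca_0$. It is tacitly required to contain the predilator under discussion. Our first theorem, which is proved in Section~\ref{sect:models}, makes no assumption on the form or the growth of~$T$.

\begin{theorem}[$\aca_0$]\label{thm:general}
For any predilator $T$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item the collapsing principle $\Col(T)$ holds,
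\item every set lies in a Turing ideal which satisfies the statement that $T[A]$ is collapsible for all well-orders~$A$,
\item the tail of $T$ is well-founded, and every set lies in a Turing ideal which satisfies the statement that $\Col(S)$ holds for all segments $S$ of~$T^\circ$.
\end{enumerate}
\end{theorem}

Statement~(iii) suggests that $\Col(T)$ is a long iteration of $\omega$-model reflection. To make this precise, we reserve the word \emph{model} for a countable coded $\omega$-model of $\aca_0$ together with a full satisfaction relation. A model of a formula must contain the displayed set parameters. We write $\Diamond\psi$ to say that every set lies in a model of~$\psi$. For $n\geq 1$, the formula $\Diamond_n\psi$ says that $\varphi\land\psi$ has a model whenever $\varphi$ is a true $\Pi^1_n$-sentence with set parameters. Note that $\Diamond_1\psi$ and $\Diamond\psi$ are equivalent. By the diagonal lemma, there is a formula $\R_n(D)$ for which $\aca_0$ proves
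\begin{equation}\tag{$\star$}\label{eq:R}
\R_n(D)\quad\leftrightarrow\quad\text{``we have $\Diamond_n\R_n(E)$ for every segment $E$ of $D$''.}
\end{equation}
It expresses \emph{$\omega$-model reflection for $\Pi^1_n$-formulas, iterated along the predilator~$D$}. Thus $\R_n(0)$ is vacuous, and $\R_n(1)$ is the usual reflection principle. In Section~\ref{sect:reflection} we prove the following.

\begin{theorem}[$\rca_0$]\label{thm:iterated}
For any predilator $D$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item every set lies in a model of $\R_1(D)$,
\item for every well-order $X$, the predilator $Y\mapsto 1+(Y+D(Y))\times Y+X$ is collapsible.
\end{enumerate}
\end{theorem}

Reflection for more complex formulas corresponds to exponentiation. Let
\begin{equation*}
(\exp D)(Y)=(1+Y)^{D(Y)}
\end{equation*}
be the set of finite sequences $\langle(\sigma_0,y_0),\dots,(\sigma_{m-1},y_{m-1})\rangle$ with exponents $\sigma_0>\dots>\sigma_{m-1}$ in $D(Y)$ and coefficients $y_i\in Y$, ordered lexicographically. The support of a sequence consists of its coefficients and the supports of its exponents. We put
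\begin{equation*}
D^X_1=X\times\exp D\qquad\text{and}\qquad D^X_{n+1}=\exp D^X_n.
\end{equation*}
The next result is proved in Section~\ref{sect:bi}, for each fixed number $n\geq 1$.

\begin{theorem}[$\rca_0$]\label{thm:main}
For any predilator $D$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item every set lies in a model of $\R_{n+1}(1+D)$,
\item for every well-order $X$, the predilator $Y\mapsto 1+(Y+D^X_n(Y))\times Y$ is collapsible.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:freund} is the case of $n=1$ and $D=0$. Indeed we then have $D^X_1\cong X$, while $\R_2(1)$ is $\Sigma^1_1$-dependent choice~\cite[Theorem~VIII.5.12]{simpson}, and it is known that $\atr_0$ amounts to the existence of models of the latter (see the introduction of~\cite{rathjen-valencia}). More generally, G.~J\"ager and T.~Strahm~\cite{jaeger-strahm} have shown that $\R_{n+1}(1)$ is equivalent to $\Pi^1_n$-bar induction, over $\aca_0$. This leads to a well-ordering principle for each level of bar induction:

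\begin{corollary}\label{cor:bi}
For each $n\geq 1$, the following are equivalent over $\rca_0$:
\begin{enumerate}[label=(\roman*)]
\item every set lies in a model of $\Pi^1_{n+1}$-bar induction,
\item for every well-order $X$, the $n$-fold exponential $\exp^n X$ is collapsible.
\end{enumerate}
\end{corollary}

Some instances are collected below. The transformation on the left is collapsible for all well-orders $X$ precisely if every set lies in a model of the principle in the middle. The first three lines are known from~\cite{freund-predicative} (see also Remark~\ref{rmk:table}).
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lll}\hline
$1+Y^2+X$ & arithmetical comprehension & Theorem~\ref{thm:iterated}\\ \hline
$1+(Y+X)\times Y$ & $\Sigma^1_1$-dependent choice & Theorem~\ref{thm:main}\\ \hline
$1+2\times Y^2+X$ & arithm.\ transfinite recursion & Theorem~\ref{thm:iterated}\\ \hline
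$1+(Y+X\times(1+Y))\times Y$ & $\Sigma^1_1$-transf.\ dependent choice & Theorem~\ref{thm:main}\\ \hline
$(1+Y)^X$ & $\Pi^1_2$-bar induction & Corollary~\ref{cor:bi}\\ \hline
$(1+Y)^{(1+Y)^X}$ & $\Pi^1_3$-bar induction & Corollary~\ref{cor:bi}\\ \hline
\end{tabular}
\end{center}
\medskip

We end this introduction with a discussion of related work. By~\cite{freund-equivalence,freund-computable}, the statement that \emph{all} dilators are collapsible is equivalent to $\Pi^1_1$-comprehension. Theorems~\ref{thm:general} and~\ref{thm:iterated} describe what a single dilator contributes. M.~Rathjen and P.~Valencia Vizca\'ino~\cite{rathjen-valencia} have found a well-ordering principle for $\omega$-models of full bar induction, of which Corollary~\ref{cor:bi} is a level-by-level counterpart. The form of its first case is suggested by the ordinal analysis of $\Pi^1_2$-bar induction in~\cite{rathjen-weiermann}. For $n>1$, Y.~Suzuki~\cite{suzuki} has shown that statement~(i) of the corollary is equivalent to H.~Towsner's relative leftmost path principle for $\Sigma^0_n$-formulas. So we also obtain collapsing principles for these.

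The closest predecessor of Theorem~\ref{thm:general} is due to T.~Arai~\cite{arai}. For normal functions with suitable term structures, which include exponentiation, he shows that passing to the derivative corresponds to the existence of $\omega$-models. He also treats Veblen hierarchies along a given order. The proof-theoretic ordinals of well-ordering principles over $\rca_0$ are studied in~\cite{bcdf}. F.~Pakhomov and J.~Walsh~\cite{pakhomov-walsh} iterate $\omega$-model reflection along well-orders and relate the iterates to the binary Veblen function. Definition~\eqref{eq:R} carries their approach over to dilators. The step from Theorem~\ref{thm:iterated} to Theorem~\ref{thm:main} is an analogue of U.~Schmerl's formula~\cite{schmerl} and L.~Beklemishev's reduction property~\cite{beklemishev}. Reduction properties for $\omega$-model reflection are known in the form of conservation results: see~\cite{pakhomov-walsh} and the analysis of bar induction by Pakhomov and V.~Lazar~\cite{pakhomov-lazar}. We need a provable equivalence with a dilator as parameter, which is given by Theorem~\ref{thm:schmerl}.

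\section{Collapsing and relativization}\label{sect:relativization}

The aim of this section is to show that $\Col(T)$ allows us to form fixed points of the predilators $T[A]$, and to repeat this step along any well-order.

We begin with notation. A \emph{shape} of arity $m$ is an element $s\in T(\{0,\dots,m-1\})$ with full support. Each element of $T(Y)$ has a unique representation $s(\vec a)$, where $s$ is a shape and $\vec a$ lists the support in increasing order. The comparison between $s(\vec a)$ and $t(\vec b)$ depends on the shapes and the relative position of the entries only. We write $\vec a<\vec b$ if all entries of $\vec a$ lie below all entries of~$\vec b$. For $Y_0\subseteq Y$ we view $T(Y_0)$ as a suborder of~$T(Y)$. An \emph{embedding} between predilators is a natural family of order embeddings that preserves supports. If $S$ embeds into $T$, then each collapse for $T$ restricts to one for~$S$. Definition~\ref{def:collapse} implies that any collapse is injective, and that it is increasing on constants.

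The following is established in~\cite[Section~4]{freund-computable}, over $\rca_0$. Each predilator $T$ has a Bachmann-Howard fixed point $\vartheta(T)$ that is computable from~$T$. It consists of the finite terms $\vartheta(s(\vec a))$, where $s$ is a shape and $\vec a$ is an increasing tuple of previously generated terms. Its collapse is given by $\sigma\mapsto\vartheta(\sigma)$. A uniform recursion over terms embeds $\vartheta(T)$ into any other Bachmann-Howard fixed point. Hence $T$ is collapsible precisely if $\vartheta(T)$ is well-founded. We put
\begin{equation*}
F_T(A)=\vartheta(T[A]).
\end{equation*}
A term in $F_T(A)$ mentions finitely many elements of $A$, and only their relative order matters when terms are formed or compared. Thus $F_T$ is a predilator. The elements of $T(A)$ are constants of $T[A]$, so that $T(A)$ embeds into $F_T(A)$.

The next lemma belongs to Girard's structure theory~\cite{girard}, where the components appear as connected summands. We give a proof in order to control the base theory.

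\begin{lemma}[$\aca_0$]\label{lem:structure}
The following holds for any dilator $T$.
\begin{enumerate}[label=(\alph*)]
\item If we have $\vec a\neq\vec b$ and $a_i\leq b_i$ for all $i$, then we have $s(\vec a)<s(\vec b)$.
\item The shapes are partitioned into \emph{components}, which form a well-order~$K$, with the following properties. Elements with shape in an earlier component lie below all elements with shape in a later one. If $s$ and $t$ have the same component, then $\vec a<\vec b$ entails $s(\vec a)\leq t(\vec b)$. Each constant is a component of its own.
\item Call a non-constant component \emph{flat} if $\sigma<\tau$ entails $\max\supp(\sigma)\leq\max\supp(\tau)$ for all $\sigma,\tau$ with shape in it. If a non-constant component $k$ is not flat, then there is a shape $\rho$ of arity at least two such that we have $\rho(\vec a,b)<\tau$ whenever $\tau$ has shape in $k$ and $\vec a<\supp(\tau)$ holds.
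\end{enumerate}
\end{lemma}
\begin{proof}
(a) We can raise the entries one at a time, starting with the last. So assume that $\vec a$ and $\vec b$ differ in one entry only. Since the supports differ, we have $s(\vec a)\neq s(\vec b)$. If we had $s(\vec a)>s(\vec b)$, we could move this entry through a copy of $\omega$, to get a descending sequence in $T(i+\omega+j)$ for suitable $i,j\in\mathbb N$.

(b) Write $s\lesssim t$ if $s(\vec a)\leq t(\vec b)$ holds for $\vec a<\vec b$. This relation is transitive, and it is reflexive by~(a). Assume that $s\lesssim t$ fails, and consider arbitrary tuples $\vec a$ and~$\vec b$. In a larger order, we can lower $\vec a$ and raise $\vec b$ to get tuples $\vec a'<\vec b'$. Then~(a) yields
\begin{equation*}
t(\vec b)\leq t(\vec b')<s(\vec a')\leq s(\vec a).
\end{equation*}
Hence $\lesssim$ is a total preorder, and its quotient $K$ has the first two properties. It follows that $K$ embeds into the well-order $T(\omega)$. For a constant $c$, the relation $c\lesssim t\lesssim c$ means $c=t(\vec b)$.

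(c) We find shapes $\rho,\rho'\in k$ and an inequality $\rho(\vec a_0,b_0)<\rho'(\vec c_0)$ with $\vec c_0<b_0$. Consider $\rho(\vec a,b)$ and $\tau$ as in the claim. After adding points to the underlying order, we can choose a tuple $\vec c<\supp(\tau)$ such that $\vec a,b,\vec c$ have the same relative position as $\vec a_0,b_0,\vec c_0$. Indeed, the entries of $\vec c$ that must exceed $\vec a$ can be placed directly above $\vec a$ (or at the very bottom if $\vec a$ is empty). By~(b) we get $\rho(\vec a,b)<\rho'(\vec c)\leq\tau$. If $\rho$ had arity one, we could take $\tau=\rho(b)$, which is absurd.
\end{proof}

The main construction will need a shape of arity at least two. If there is none, we can add one at no cost. Let $P_2$ be the dilator with $P_2(Y)=\{(y,z)\in Y^2\mid z<y\}$.

\begin{lemma}[$\aca_0$]\label{lem:unary}
If all shapes of a dilator $T$ have arity at most one, then we have $\Col(T+P_2)$. In particular, $T$ is collapsible.
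\end{lemma}
\begin{proof}
Given a well-order $X$, put $B=T(1)+K+\{*\}+X$, with $K$ as in the previous lemma. In $\aca_0$ the order $Y=\omega^{\omega^B}$ of iterated Cantor normal forms is well-founded, and it supports ordinal addition and multiplication. The elements $\delta_b=\omega^{\omega^b}$ for $b\in B$ are closed under both operations, and $b<c$ entails $\delta_b\cdot\delta_c=\delta_c$. We define a function $\vartheta:T(Y)+P_2(Y)+X\to Y$ by
\begin{align*}
\vartheta(c)&=\delta_k&&\text{for a constant $c$ with component $k$},\\
\vartheta(s(y))&=\delta_k\cdot(\delta_k\cdot y+\delta_s)&&\text{for a shape $s\in T(1)$ with component $k$},\\
\vartheta(y,z)&=\delta_*\cdot(y\cdot y+z+1)&&\text{for $(y,z)\in P_2(Y)$},\\
\vartheta(x)&=\delta_x&&\text{for $x\in X$}.
\end{align*}
Condition~(C2) is clear. Within a component, the elements $s(y)$ are ordered like the pairs $(y,s)$. In view of $\delta_s<\delta_k$, the function $\vartheta$ is thus increasing on each component. It is also increasing on $P_2(Y)$ and on~$X$.

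Now assume that $\sigma$ has component $k$, while $\tau$ belongs to a later component or summand. Then $\gamma=\vartheta(\tau)$ is a non-zero multiple of some $\delta_b$ with $b>k$. So $\gamma$ is a limit with $\delta_k<\gamma=\delta_k\cdot\gamma$. This gives~(C1) when $\sigma$ is a constant. For $\sigma=s(y)$ with $y<\gamma$ we get $\vartheta(\sigma)<\delta_k\cdot\delta_k\cdot(y+1)<\gamma$. In the remaining case of $\sigma\in P_2(Y)$ and $\tau=x\in X$, we use that $\delta_x$ is closed under sums and products.
\end{proof}

\begin{definition}\label{def:iterable}
A predilator $G$ is \emph{iterable} if each well-order $X$ admits a well-order of the form $\Omega=\sum_{x\in X}\Omega_x$ and a family of embeddings
\begin{equation*}
\iota_x:G(\Omega_{<x})\to\Omega_x,\qquad\text{where}\quad\Omega_{<x}=\textstyle\sum_{x'<x}\Omega_{x'}.
\end{equation*}
\end{definition}

To obtain a collapse for $T[A]$ from one for $T$, we must move all values above~$A$. We do this by shifting the arguments, in a way that depends on the component.

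\begin{proposition}[$\aca_0$]\label{prop:relativize}
If $\Col(T)$ holds and $T$ has a shape of arity at least two, then $A\mapsto\omega+F_T(A)$ is iterable.
\end{proposition}
\begin{proof}
For each non-constant component $k\in K$ we fix a shape $\rho_k$ of arity at least two. If $k$ is not flat, we take it from Lemma~\ref{lem:structure}(c). Otherwise it is arbitrary. Given a well-order $X$, put
\begin{equation*}
I=\omega+X\times(\omega+K\times 2+1).
\end{equation*}
Due to $\Col(T)$ we have a collapse $\vartheta:T(\Lambda)+I\to\Lambda$ into a well-order~$\Lambda$. The values $\vartheta(i)$ for $i\in I$ will be called \emph{markers}. They are ordered like $I$. For a marker $\gamma$ and $\sigma\in T(\Lambda)$, condition~(C1) shows that $\supp(\sigma)<\gamma$ entails $\vartheta(\sigma)<\gamma$. Denote the first $\omega$ markers by $o_0<o_1<\dots$, and those that belong to $x\in X$ by
\begin{equation*}
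\nu_{x,0}<\nu_{x,1}<\dots<\lambda_{x,k}<\lambda'_{x,k}<\dots<\mu_x\qquad(k\in K).
\end{equation*}
Let $Y_x$ consist of the elements of $\Lambda$ that lie above all $\nu_{x,i}$, lie below $\mu_x$, and differ from all~$\lambda_{x,k}$. We put $\Omega_x=\{\nu_{x,i}\mid i\in\mathbb N\}\cup Y_x\cong\omega+Y_x$. The sum of these orders is a suborder of $\Lambda$ and hence well-founded. It suffices to show, uniformly in~$x$, that $Y_x$ is a Bachmann-Howard fixed point of $T[\Omega_{<x}]$.

We fix $x$, drop it from the notation, and write $A=\Omega_{<x}$. For a non-constant component $k$ and elements $a<b$ above all $o_i$, set
\begin{equation*}
\pi_k(a,b)=\vartheta(\rho_k(\vec o,a,b)),
\end{equation*}
where $\vec o$ lists the appropriate number of initial markers. If $(a,b)\neq(a',b')$ satisfy $a\leq a'$ and $b\leq b'$, then we have $\pi_k(a,b)<\pi_k(a',b')$. This follows from Lemma~\ref{lem:structure}(a) and~(C1), as~(C2) yields $b\leq b'<\pi_k(a',b')$. Define $j_k:A\cup Y\to\Lambda$ by
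\begin{equation*}
j_k(y)=\begin{cases}
\pi_k(y,\lambda_k)&\text{if $y<\lambda_k$},\\
\pi_k(\lambda_k,y)&\text{if $\lambda_k<y<\lambda'_k$},\\
y&\text{if $\lambda'_k\leq y$}.
\end{cases}
\end{equation*}
In the first two cases the value lies strictly between $\lambda_k$ and the marker~$\lambda'_k$. Hence $j_k$ is an embedding with $y\leq j_k(y)$ and $\lambda_k<j_k(y)<\mu$. For $\sigma\in T(A\cup Y)$ with component $k$, we now put
\begin{equation*}
\vartheta'(\sigma)=\begin{cases}
\lambda'_k&\text{if $\sigma$ is a constant of $T$},\\
\vartheta(\sigma^*)\text{ with }\sigma^*=T(j_k)(\sigma)&\text{otherwise}.
\end{cases}
\end{equation*}
This value lies strictly between $\lambda_k$ and~$\mu$. In the second case it is no marker, because $\vartheta$ is injective. So $\vartheta'$ maps $T(A\cup Y)\cong T[A](Y)$ into~$Y$. It satisfies~(C2) due to $y\leq j_k(y)$.

To verify~(C1), consider $\sigma<\tau$ with components $k\leq l$. Put $\gamma=\vartheta'(\tau)$ and assume $\supp(\sigma)\cap Y<\gamma$. Since $A$ lies below $Y$, we have $\supp(\sigma)<\gamma$.

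First assume $k<l$, so that we have $\lambda'_k<\lambda_l<\gamma$. If $\sigma$ is a constant, we are done. Otherwise we get $\supp(\sigma^*)<\gamma$, as each value $j_k(y)$ is below $\lambda'_k$ or equal to~$y$. Furthermore, $\gamma$ is the $\vartheta$-value of an element that has component $l$ or lies in $I$. This element exceeds $\sigma^*$, so that~(C1) for $\vartheta$ yields $\vartheta(\sigma^*)<\gamma$.

Now assume $k=l$. Then the component is non-constant, and we have $\sigma^*<\tau^*$ and $\gamma=\vartheta(\tau^*)$. Again it suffices to show $\supp(\sigma^*)<\gamma$. If $k$ is flat, this follows from
\begin{equation*}
\max\supp(\sigma^*)\leq\max\supp(\tau^*)<\vartheta(\tau^*).
\end{equation*}
If $k$ is not flat, consider any $y\in\supp(\sigma)$. For $y\geq\lambda'_k$ we have $j_k(y)=y<\gamma$. Otherwise $j_k(y)$ is the $\vartheta$-value of $\rho_k(\vec o,y,\lambda_k)$ or $\rho_k(\vec o,\lambda_k,y)$. In view of $\lambda_k<\supp(\tau^*)$, this element lies below $\tau^*$, by the choice of~$\rho_k$. Its support lies below $\gamma$. So we get $j_k(y)<\gamma$ by~(C1).
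\end{proof}

The following variant is the one that we will use.

\begin{corollary}[$\aca_0$]\label{cor:iterable}
Under the assumptions of Proposition~\ref{prop:relativize}, the predilator $A\mapsto(F_T(A)+1)\times(A+1)$ is iterable.
\end{corollary}
\begin{proof}
Put $H(A)=A+\omega+F_T(A)$. If we apply the proposition to $X\times 6$, then $H^i(\Omega_{<(x,0)})$ embeds into $\Omega_{<(x,i)}$ for each $i\leq 5$. By merging the six summands that belong to $x$, we see that $F_T\circ H^5$ is iterable. It remains to embed the given product into $F_T(H^5(A))$, uniformly in~$A$.

Both factors embed into $B=H^2(A)$. Let $\rho$ be a shape of arity at least two. By varying its first argument, we embed $B$ into $T(B+\omega)$ and hence into $F_T(H(B))$. So $B+B+\omega$ embeds into $H^3(B)=H^5(A)$. Now consider the elements
\begin{equation*}
\rho(a,b,\vec c)\in T(B+B+\omega),
\end{equation*}
where $a$ and $b$ range over the first and second copy of $B$, while $\vec c$ is a fixed tuple from~$\omega$. They increase in $a$ and in~$b$. When we raise $a$ and lower $b$, the result of the comparison does not depend on the particular values. Hence these elements are ordered lexicographically, with one of the two arguments dominating. So $B\times B$ embeds into $T(H^5(A))$ and thus into $F_T(H^5(A))$.
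\end{proof}

\section{Collapsing and $\omega$-models}\label{sect:models}

In this section we prove Theorem~\ref{thm:general}. We first obtain Turing ideals from iterability. As in~\cite{arai,rathjen-valencia}, the idea is to search for an $\omega$-model and to refute the assumption that the search tree is well-founded (cf.~also the ranking of trees by iterated dilators in~\cite{freund-rathjen}). In place of cut elimination we use an ordinary recursion over finite arrays. The maps $h_u$ below take the role that an embedding lemma of G.~Takeuti has in~\cite{arai}. We allow their values to decrease over time, which removes the need for exponentiation.

\begin{proposition}[$\aca_0$]\label{prop:ideal}
Let $F$ be a predilator such that $A\mapsto(F(A)+1)\times(A+1)$ is iterable. Then every set lies in a Turing ideal in which $F$ is a dilator.
\end{proposition}
\begin{proof}
For a well-order $A$, apply Definition~\ref{def:iterable} to $X=A+\{\top\}$. All summands $\Omega_x$ are non-empty, so that $A$ embeds into $\Omega_{<\top}$ and $F(A)$ embeds into~$\Omega_\top$. Hence $F$ is a dilator, and Lemma~\ref{lem:structure}(a) applies to it. Fix a set $Z$ that computes $F$ and the given set. Let $(e_n,m_n)_{n\in\mathbb N}$ list all pairs of numbers, with $m_n\leq n$.

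\emph{Arrays.} An \emph{array} of height $n$ and depth $d$ consists of these two numbers and rows $u_m\in\mathbb N^{n-m+d}$ for $m<n$. For $t\leq d$, the \emph{truncation} $u|t$ is the array of height $n$ and depth $t$ that results from shortening all rows. For $d>0$ and $w\in\mathbb N^d$, we get an array $u\conc w$ of height $n+1$ and depth $d-1$ by adding $w$ as a last row. Note that we have
\begin{equation*}
(u\conc w)|t=(u|(t+1))\conc(w\restriction(t+1)).
\end{equation*}
An \emph{instance} is a finite or infinite sequence of pairs $(A_i,\sigma_i)$, where each $A_i$ is a finite linear order that is a suborder of $A_{i+1}$, and where the elements $\sigma_i\in F(A_i)$ satisfy $\sigma_{i+1}<\sigma_i$. Given an array $u$ of height $n$ and depth $d$, run machine $e_n$ for $d$ steps on each input $i<d$, with oracles $Z$ and $u_m$ for $m<m_n$. A query beyond the end of a row counts as divergence. Let $k(u)$ be the largest $k\leq d$ such that the outputs for $i<k$ exist and form an instance $(A_i,\sigma_i)_{i<k}$ with $|A_i|<d$. We put $A(u)=A_{k(u)-1}$ and $\sigma(u)=\sigma_{k(u)-1}$, with $A(u)=\emptyset$ in case $k(u)=0$. The instance for $u|t$ is an initial part of the one for~$u$.

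For $d>0$, a row $w\in\mathbb N^d$ is \emph{admissible} for $u$ if one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item we have $w(0)>k(u)$,
\item we have $w(0)=0$, and if we write $w(i)=\langle t_i,a_i\rangle$ for $0<i<d$, then $a_1,\dots,a_i$ is a strictly descending sequence in $A(u|t_i)$ whenever $t_i\leq d$.
\end{enumerate}
Intuitively, the row predicts that the instance is finite, or it provides a descending sequence in the union of the orders~$A_i$. All arrays of height zero are \emph{good}, and $u\conc w$ is good if $u$ is good and $w$ is admissible for~$u$. By induction on the height, truncations of good arrays are good. The good arrays of depth zero form a countably branching tree $\mathcal S$, in which $v\conc w$ is a child of~$v|0$.

\emph{A branch yields the ideal.} Along an infinite branch of $\mathcal S$, the rows with index $m$ converge to a function $g_m:\mathbb N\to\mathbb N$. Let $M$ be the Turing ideal of all sets that are computable from $Z$ and finitely many~$g_m$. It has a code by arithmetical comprehension. Assume that $M$ contains a linear order $A$ and a descending sequence $(\sigma_i)$ in~$F(A)$. With $A_i=\bigcup_{j\leq i}\supp(\sigma_j)$ we get an infinite instance. For some $n$, it is computed by machine $e_n$ from $Z$ and the $g_m$ with $m<m_n$. Let $u^d$ be the array of height $n$ and depth $d$ that is determined by $g_0,\dots,g_{n-1}$. For $d>0$, the row $g_n\restriction d$ is admissible for $u^d$, because the node of height $n+d$ on our branch is good. As $k(u^d)$ tends to infinity, condition~(b) must hold for all large~$d$. Hence $g_n$ computes an infinite descending sequence in~$A$. This shows that $F$ is a dilator in~$M$.

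\emph{There is a branch.} Otherwise the Kleene-Brouwer order on $\mathcal S$ is a well-order, in which each node lies above its children. By iterability we get a well-order $\Omega=\sum_{s\in\mathcal S}\Omega_s$ and embeddings
\begin{equation*}
\iota_s:(F(\Omega_{<s})+\{\top\})\times(\Omega_{<s}+\{\top\})\to\Omega_s.
\end{equation*}
By recursion on $d$, we assign a value $r(u)\in\Omega_{u|0}$ to each good array $u$ of depth $d$, such that we have
\begin{equation}\tag{$\dagger$}\label{eq:rank}
r(u)<r(u|t)\qquad\text{for all $t<d$}.
\end{equation}
The arrays of height zero will then yield an infinite descending sequence in $\Omega$, which is the desired contradiction. Each value is computed from finitely many values at smaller depth, so that the recursion and the accompanying induction are available in~$\aca_0$.

Let $u$ be good of depth $d$, and put $s=u|0$. Consider a non-empty descending sequence $\vec a=a_1,\dots,a_l$ in $A(u)$. We have $l\leq|A(u)|<d$. Let $t_i$ be minimal with $a_1,\dots,a_i\in A(u|t_i)$. Then
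\begin{equation*}
u[\vec a]=(u|(l+1))\conc\langle 0,\langle t_1,a_1\rangle,\dots,\langle t_l,a_l\rangle\rangle
\end{equation*}
is a good array of depth $l$. Since $u[\vec a]|0$ is a child of $s$, the value $r(u[\vec a])$ lies in~$\Omega_{<s}$. We define $h_u:A(u)\to\Omega_{<s}$ by
\begin{equation*}
h_u(a)=\min\{r(u[\vec a])\mid\text{$\vec a$ is descending in $A(u)$ and ends with $a$}\}.
\end{equation*}
This is an embedding. Indeed, if $\vec a$ attains the minimum for $a$ and we have $b<a$, then $u[\vec a]$ is a proper truncation of $u[\vec a,b]$. So the induction hypothesis yields $h_u(b)\leq r(u[\vec a,b])<h_u(a)$. We now put $r(u)=\iota_s(\xi(u),\eta(u))$ with
\begin{align*}
\xi(u)&=\begin{cases}F(h_u)(\sigma(u))&\text{if $k(u)>0$},\\ \top&\text{otherwise},\end{cases}\\
\eta(u)&=\begin{cases}r(u\conc\langle k(u)+1,0,\dots,0\rangle)&\text{if $d>0$},\\ \top&\text{otherwise}.\end{cases}
\end{align*}
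The array in the definition of $\eta(u)$ is good by~(a). It has depth $d-1$, and its value lies in $\Omega_{<s}$ as before.

To prove~\eqref{eq:rank}, let $v=u|t$ with $t<d$. For a descending sequence $\vec a$ in $A(v)$ we have $v[\vec a]=u[\vec a]$. Hence $h_u(a)\leq h_v(a)$ holds for all $a\in A(v)$. If $k(v)>0$, then Lemma~\ref{lem:structure}(a) yields
\begin{equation*}
\xi(u)=F(h_u)(\sigma(u))\leq F(h_u)(\sigma(v))\leq F(h_v)(\sigma(v))=\xi(v),
\end{equation*}
where the first inequality is strict when $k(v)<k(u)$. If $k(v)=0$, we have $\xi(v)=\top$. So in any case we get $\xi(u)\leq\xi(v)$, with strict inequality unless $k(v)=k(u)$. If the latter holds, we have $\eta(u)<\eta(v)$. This is trivial for $t=0$. For $t>0$ it follows from the induction hypothesis, since the array that defines $\eta(v)$ is a proper truncation of the one that defines~$\eta(u)$. Thus we have $r(u)<r(v)$.
\end{proof}

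For the converse direction we bound intervals in a fixed point by the fixed points of segments.

\begin{lemma}[$\aca_0$]\label{lem:interval}
Consider a predilator $T$, an initial segment $A$ of $\vartheta(T)$ and an element $\sigma\in T(A)$. Then $B=\{y\in\vartheta(T)\setminus A\mid y<\vartheta(\sigma)\}$ embeds into $\vartheta(T[A,\sigma])$, by a map that is computable from $T$ and~$A$.
\end{lemma}
\begin{proof}
For $\vartheta(\tau)\in B$ we have $\supp(\tau)\subseteq A\cup B$ by~(C2). We also have $\tau<\sigma$, since $\sigma\leq\tau$ and $\supp(\sigma)\subseteq A<\vartheta(\tau)$ would entail $\vartheta(\sigma)\leq\vartheta(\tau)$. Write $\vartheta'$ for the collapse of $\vartheta(T[A,\sigma])$. We define $g:A\cup B\to A+\vartheta(T[A,\sigma])$ as the identity on $A$, and on $B$ by
\begin{equation*}
g(\vartheta(\tau))=\vartheta'(T(g)(\tau)).
\end{equation*}
Let $B_n$ consist of the terms of height below $n$ in $B$. Assume inductively that $g$ is defined and increasing on $A\cup B_n$. For $\vartheta(\tau)\in B_{n+1}$ we get $T(g)(\tau)<T(g)(\sigma)=\sigma$, so that $g(\vartheta(\tau))$ is defined. Given $y=\vartheta(\tau)<\vartheta(\tau')=y'$ in $B_{n+1}$, we prove $g(y)<g(y')$ by side induction on the sum of the heights.

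If we have $y\leq z$ for some $z\in\supp(\tau')$, then $z$ lies in $B$, and we get $g(y)\leq g(z)<g(y')$ by the side induction hypothesis and~(C2). Otherwise we have $\supp(\tau')<y$. Then~(C1) excludes $\tau'<\tau$, so that we get $T(g)(\tau)<T(g)(\tau')$. Each $z\in\supp(\tau)\cap B$ satisfies $z<y'$ and hence $g(z)<g(y')$. Now~(C1) for $\vartheta'$ yields the claim.
\end{proof}

The next argument follows the usual pattern of well-ordering proofs relative to an $\omega$-model (cf.~\cite{arai,rathjen-valencia}).

\begin{proposition}[$\aca_0$]\label{prop:wf}
Let $T$ be a predilator with well-founded tail. If every set lies in a Turing ideal in which all segments of $T^\circ$ are collapsible, then we have~$\Col(T)$.
\end{proposition}
\begin{proof}
Suppose that we have a descending sequence in $T(A)$ for a well-order~$A$. As it leaves the tail, a final part of it consists of constants of some segment $S=T^\circ[A,\sigma]$. This yields a descending sequence in $\vartheta(S)$, which is impossible, since we can put it into one of the given ideals. So $T$ is a dilator.

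For a well-order $X$, we can write $T+X=T^\circ+X'$ with a well-order~$X'$. Suppose that $\Lambda=\vartheta(T^\circ+X')$ has a descending sequence. Let $M$ be one of the given ideals that contains this sequence as well as $T^\circ$ and~$X'$. By arithmetical comprehension we form the initial segment
\begin{equation*}
W=\{y\in\Lambda\mid\text{$M$ contains no infinite descending sequence below $y$}\}.
\end{equation*}
Note that $W$ contains $y$ if it contains all $y'<y$. We obtain a contradiction by showing $W=\Lambda$.

We first claim that $\sigma\in T^\circ(\Lambda)$ and $\supp(\sigma)\subseteq W$ entail $\vartheta(\sigma)\in W$. Let $A$ be the smallest initial segment of $\Lambda$ that contains $\supp(\sigma)$. It is a well-order in the sense of~$M$. By the choice of $M$, the same holds for $A+\vartheta(T^\circ[A,\sigma])$. Lemma~\ref{lem:interval} embeds the predecessors of $\vartheta(\sigma)$ into this order, by a map in~$M$. This proves the claim.

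Next, we show $\vartheta(x)\in W$ by transfinite induction on $x\in X'$. For this purpose we prove that all terms $y<\vartheta(x)$ lie in $W$, by side induction on their height. If $y=\vartheta(x')$ with $x'\in X'$, then we have $x'<x$, and the main induction hypothesis applies. If $y=\vartheta(\sigma)$ with $\sigma\in T^\circ(\Lambda)$, then~(C2) and the side induction hypothesis yield $\supp(\sigma)\subseteq W$, so that the claim applies. A final induction over terms shows $W=\Lambda$.
\end{proof}

We now combine the previous results.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Assume~(i). If $T$ has a shape of arity at least two, then Corollary~\ref{cor:iterable} and Proposition~\ref{prop:ideal} yield ideals in which $F_T$ is a dilator. This is statement~(ii). Otherwise, Lemma~\ref{lem:unary} allows us to apply the same argument to $T+P_2$. We get~(ii) because $T[A]$ embeds into $(T+P_2)[A]$.

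Assume~(ii). Any descending sequence lies in one of the given ideals, so that $F_T$ is really a dilator. Since $T(A)$ embeds into $F_T(A)$, we learn that $T$ is a dilator, both in reality and in each of the ideals. In particular its tail is well-founded. We now argue in one of the ideals. Consider a segment $S=T^\circ[A,\sigma]$ and a well-order~$X$. Clearly $S$ is a dilator. There is an element $\rho(\vec a,b)>\sigma$ of $T(A+\omega)$ whose last argument $b$ lies in~$\omega$. For a constant $\sigma$ this holds because $\sigma$ is not in the tail. For non-constant $\sigma$ it suffices to raise the last argument. By Lemma~\ref{lem:structure}(a), the inclusion of $S$ and the map $x\mapsto\rho(\vec a,x)$ combine into an embedding of $S+X$ into $T[A+\omega+X]$. So $S+X$ is collapsible, as needed for~(iii).

Finally, (iii) implies~(i) by Proposition~\ref{prop:wf}.
\end{proof}

We record a fact that was established along the way.

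\begin{corollary}[$\aca_0$]\label{cor:shift}
If $\Col(T)$ holds, then $T[A]$ is collapsible for every well-order~$A$.
\end{corollary}

\begin{remark}
The base theory of Theorem~\ref{thm:general} cannot be lowered to $\rca_0$. For $T=0$ statement~(i) is trivial, while~(ii) fails in the $\omega$-model of computable sets. Also, the condition that $T$ is a dilator cannot be removed from~$\Col(T)$. To see this, let $T(Y)$ be the reverse of the order~$Y$. A collapse for $T+X$ on $(1+X)\times\omega$ is given by $y\mapsto y+1$ and $x\mapsto(x,0)$, but $T[\omega]$ has a descending sequence of constants.
\end{remark}

\section{Collapsing and iterated reflection}\label{sect:reflection}

This section derives Theorem~\ref{thm:iterated} from the results above.

We use some standard facts about models (see~\cite{simpson,pakhomov-walsh}). The statement that every set lies in a model is equivalent to $\aca_0^+$. In this theory, each countable coded family of sets has a full satisfaction relation. Being a model of a given formula is an arithmetical property, and hence absolute for models. Truth of $\Pi^1_n$-sentences is expressed by a universal formula. In view of~\eqref{eq:R}, the formula $\R_n(D)$ is thus $\Pi^1_{n+1}$ up to equivalence in~$\aca_0$. By adding dummy parameters, we can ensure that the models provided by $\Diamond_n$ contain finitely many given sets.

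The theory $\aca_0$ proves that its theorems hold in all models. Together with L\"ob's theorem, this yields a version of Schmerl's \emph{reflexive induction}~\cite{schmerl}: in order to prove a sentence in $\aca_0$, we may assume that it holds in every model. For example, it follows that~\eqref{eq:R} determines $\R_n$ up to provable equivalence.

Let us write $D\preceq D'$ if $D$ embeds into $D'[A]$ for some well-order~$A$. This relation is transitive and preserved by~$\exp$.

\begin{lemma}[$\aca_0$]\label{lem:monotone}
For $D\preceq D'$, the statement $\R_n(D')$ implies $\R_n(D)$. Hence $\Diamond_m\R_n(D')$ implies $\Diamond_m\R_n(D)$.
\end{lemma}
\begin{proof}
We prove the first claim by reflexive induction. Let $f$ embed $D$ into $D'[A]$. A segment $E=D[B,\sigma]$ embeds into the segment $E'=D'[A+B,f(\sigma)]$. For a true $\Pi^1_n$-sentence $\varphi$, we get a model of $\varphi\land\R_n(E')$ that contains $E$ and this embedding. Since the claim holds in that model, it satisfies $\R_n(E)$. For the second claim, apply the first in a model that contains $D$, $A$ and~$f$.
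\end{proof}

From now on we abbreviate
\begin{equation*}
U_D(Y)=1+(Y+D(Y))\times Y\cong 1+Y^2+D(Y)\times Y.
\end{equation*}
The only constant of $U_D$ is its least element $\bot$. So its tail is empty.

\begin{proof}[Proof of Theorem~\ref{thm:iterated}]
Both statements imply $\aca_0^+$. In the case of~(ii) this holds by~\cite[Corollary~2.7]{freund-predicative}, as $1+Y^2+X$ embeds into $U_D+X$. So it suffices to prove the equivalence in~$\aca_0$.

We first note that~(ii) is the same as $\Col(U_D)$. Indeed, given a well-order $A$, statement~(ii) yields a well-founded Bachmann-Howard fixed point of $U_D+A+1$. This contains a copy of $A$ below some element~$\lambda$. The map $\sigma\mapsto\vartheta(\sigma,\lambda)$ embeds $D(A)$ into the fixed point. Hence $D$ and $U_D$ are dilators. We now prove
\begin{equation*}
\text{``for all predilators $D$ we have $\Diamond\R_1(D)\leftrightarrow\Col(U_D)$''}
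\end{equation*}
by reflexive induction. Due to~\eqref{eq:R} and the induction hypothesis, a model satisfies $\R_1(D)$ precisely if it satisfies the statement that $\Col(U_E)$ holds for all segments $E$ of~$D$.

Assume $\Col(U_D)$. By Theorem~\ref{thm:general}, any set lies in a Turing ideal $M$ in which $U_D[A]$ is collapsible for all well-orders~$A$. As $1+A\times Y$ embeds into $U_D[A]$, we learn from~\cite[Corollary~2.3]{freund-predicative} that $M$ satisfies~$\aca_0$. Using $\aca_0^+$, we turn it into a model. Within $M$, consider a segment $E=D[A,\sigma]$ and a well-order~$X$. The inclusion of $U_E$ and the map $x\mapsto(\sigma,x)$ embed $U_E+X$ into $U_D[A+X]$. So $\Col(U_E)$ holds in $M$, and $M$ is a model of $\R_1(D)$.

Conversely, assume $\Diamond\R_1(D)$. By Proposition~\ref{prop:wf} it suffices to show that each model of $\R_1(D)$ considers all segments $S=U_D[A,\tau]$ to be collapsible. We argue in such a model. If $\tau$ lies in $1+A^2$, then $S$ embeds into $Y\mapsto 1+A\times(A+Y)$, which is collapsible by Lemma~\ref{lem:unary}. Otherwise we have $\tau=(\sigma,a)$ with $\sigma\in D(A)$. For $E=D[A,\sigma]$ we get
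\begin{equation*}
S(Y)\cong 1+(A+Y)^2+E(Y)\times(A+Y)+\{a'\in A\mid a'<a\}.
\end{equation*}
Hence $S$ embeds into $(U_E+A)[A]$. We have $\Col(U_E)$ and thus $\Col(U_E+A)$. So Corollary~\ref{cor:shift} shows that $S$ is collapsible.
\end{proof}

The following observation allows us to move between slightly different transformations.

\begin{lemma}[$\rca_0$]\label{lem:zero}
Let $\vartheta:T(Y)\to Y$ be a Bachmann-Howard collapse. Assume that $T(Y)$ has a least element $\bot$, which is a constant, and put $y_0=\vartheta(\bot)$. If an order embedding $g:S(Y)\to T(Y)$ satisfies
\begin{equation*}
\supp(\sigma)\subseteq\supp(g(\sigma))\subseteq\supp(\sigma)\cup\{y_0\}
\end{equation*}
for all $\sigma$, then $\vartheta\circ g$ is a Bachmann-Howard collapse for the predilator~$S$.
\end{lemma}
\begin{proof}
The first inclusion yields~(C2). For $\sigma<\tau$ we have $\bot<g(\tau)$ and hence $y_0<\vartheta(g(\tau))$. So the second inclusion yields~(C1).
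\end{proof}

In particular, the map $\sigma\mapsto(\sigma,y_0)$ shows that $D$ is collapsible if $U_D$ is. Recall from~\cite{freund-equivalence,freund-computable} that $\Pi^1_1$-comprehension holds precisely if all dilators are collapsible, provably in $\rca_0$. Together with Theorem~\ref{thm:iterated} we get:

\begin{corollary}
The following are equivalent over $\rca_0$:
\begin{enumerate}[label=(\roman*)]
\item $\Pi^1_1$-comprehension,
\item for each dilator $D$, every set lies in a model of $\R_1(D)$.
\end{enumerate}
\end{corollary}

\section{Collapsing and bar induction}\label{sect:bi}

In this section we show that one set quantifier in the reflected formulas can be exchanged for one exponential in the length of the iteration. This will yield Theorem~\ref{thm:main} and Corollary~\ref{cor:bi}.

We fix $n\geq 1$ and write $X\restriction x=\{x'\in X\mid x'<x\}$. Note that the segments of $1+D$ are the empty predilator $0$ and the predilators $1+E$ for segments $E$ of~$D$. The first lemma is modelled on G.~Gentzen's proof of transfinite induction along exponentials.

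\begin{lemma}[$\aca_0$]\label{lem:jump}
The following holds for all predilators $D$ and $P$.
\begin{enumerate}[label=(\alph*)]
\item The statement $\R_{n+1}(1+D)\land\R_n(P)$ implies $\R_n(P+\exp D)$.
\item If $M$ is a model of $\R_{n+1}(1+D)\land\R_n(P)$ and $B\in M$ is a well-order (in reality), then $M$ satisfies $\R_n(P+B\times\exp D)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that~(b) holds for any model $M$ in which~(a) is valid for all $D$ and~$P$. For $b\in B+1$ put $P_b=P+(B\restriction b)\times\exp D$. Up to isomorphism, each segment of $P_b$ is a segment of $P$ or of $P_c+\exp D$ for some $c<b$. So $M\vDash\R_n(P_b)$ follows from~(a) by transfinite induction on~$b$. This induction is available because the statement is arithmetical in~$M$.

We now prove~(a) by reflexive induction. By the above, we may use~(b) for all models and predilators. Consider a true $\Pi^1_n$-sentence $\varphi$ and a segment $S=(P+\exp D)[A,\tau]$. We need a model of $\varphi\land\R_n(S)$. If $\tau$ lies in $P(A)$, it is provided by $\R_n(P)$. For the other cases we note that $\varphi\land\R_n(P)$ is a true $\Pi^1_{n+1}$-sentence.

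If $\tau$ is the empty sequence, we have $S\cong P[A]\preceq P$. Since $0$ is a segment of $1+D$, we get a model of $\varphi\land\R_n(P)$ that contains~$A$. It satisfies $\R_n(S)$ by Lemma~\ref{lem:monotone}.

Otherwise, let $\sigma$ be the first exponent of $\tau$, and put $E=D[A,\sigma]$. Since $1+E$ is a segment of $1+D$, we get a model of
\begin{equation*}
\varphi\land\R_n(P)\land\R_{n+1}(1+E)
\end{equation*}
that contains $A$ and~$D$. By~(b) it satisfies $\R_n(P+(1+A)\times\exp E)$. Any sequence below $\tau$ in $(\exp D)(A+Y)$ has the form $t$ or $\langle(\sigma,a)\rangle\conc t$, where we have $a\in A$ and $t$ has exponents in $E(Y)$ and coefficients in $A+Y$. We view $t$ as an element of $(\exp E)(A+Y)$ and map the two sequences to $(\bot,t)$ and $(a,t)$, respectively. This shows $S\preceq P+(1+A)\times\exp E$. So our model satisfies $\R_n(S)$.
\end{proof}

For the converse we use an ill-founded iteration, as in the method of pseudo-hierarchies (cf.~\cite[Sections~V.4 and~VIII.4]{simpson}).

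\begin{lemma}[$\aca_0$]\label{lem:reduction}
Consider predilators $D,P$ and a $\Pi^1_n$-sentence $\varphi$ with set parameters. If
\begin{equation*}
\varphi\land\R_n(P+X\times\exp D)
\end{equation*}
has a model for every well-order $X$, then $\varphi\land\R_n(P)\land\R_{n+1}(1+D)$ has a model.
\end{lemma}
\begin{proof}
By reflexive induction we may assume that the lemma holds in all models. Any set is the field of a well-order, so that the assumption entails~$\aca_0^+$. The existence of a model is a $\Sigma^1_1$-property of $X$, while well-foundedness is not $\Sigma^1_1$-definable~\cite[Theorem~V.1.9]{simpson}. Hence the displayed formula has a model $M_0$ for some linear order $X$ with an infinite descending sequence $x_0>x_1>\dots$. We put
\begin{equation*}
P_j=P+(X\restriction x_j)\times\exp D
\end{equation*}
and note that $P_{j+1}+\exp D$ embeds into~$P_j$.

We will construct models $M_j$, finite conjunctions $\varphi_j$ of $\Pi^1_n$-sentences, and finite families of sets $N_j\subseteq M_j$ that contain $X,P,D$ and the parameters of $\varphi_j$, such that
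\begin{equation*}
M_j\vDash\varphi_j\land\R_n(P_j).
\end{equation*}
We start with $\varphi_0=\varphi$ and the smallest possible~$N_0$. In each step we may add sets to $N_j$ and conjuncts to $\varphi_j$, and we have $M_{j+1}=M_j$ or $M_{j+1}\in M_j$. When the model stays the same, $\R_n(P_{j+1})$ holds in it by Lemma~\ref{lem:monotone}. We treat $\varphi_j$ as a single $\Pi^1_n$-sentence that has all sets from $N_j$ as parameters. Each step attends to a task of one of two kinds. We schedule each task infinitely often and skip it while its parameters are not in~$N_j$.

A \emph{witness task} is given by a sentence $\exists V\,\theta(V)$, where $\theta$ is $\Pi^1_k$ with $k\leq n$. If the sentence holds in $M_j$, we add a witness $V\in M_j$ to $N_j$ and the conjunct $\theta(V)$ to~$\varphi_j$.

A \emph{reflection task} is given by a $\Pi^1_{n+1}$-sentence $\psi$, a linear order $A$ and an element $\tau\in(1+D)(A)$. Put $S=(1+D)[A,\tau]$. If $M_j$ contains an infinite descending sequence in $A$, we add one to~$N_j$. Otherwise we claim that there is a model $M'\in M_j$ with
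\begin{equation*}
M'\vDash\varphi_j\land\R_n(P_{j+1})\land\R_{n+1}(S).
\end{equation*}
To see this we argue in $M_j$, where $\varphi_j$ and $\R_n(P_{j+1}+\exp D)$ hold. For $S=0$ it suffices to note that $P_{j+1}$ is a segment of $P_{j+1}+\exp D$. Now let $S=1+E$ with $E=D[A,\sigma]$. For any well-order $B$, the map $(b,t)\mapsto\langle(\sigma,b)\rangle\conc t$ yields an embedding of $P_{j+1}+B\times\exp E$ into the segment
\begin{equation*}
(P_{j+1}+\exp D)[A+B+\{\top\},\langle(\sigma,\top)\rangle].
\end{equation*}
By~\eqref{eq:R} and Lemma~\ref{lem:monotone}, the formula $\varphi_j\land\R_n(P_{j+1}+B\times\exp E)$ has a model. Since the present lemma holds in $M_j$, we obtain $M'$ as claimed. If $M'$ satisfies $\psi$, we add $M'$ to $N_j$ and keep $M_{j+1}=M_j$. If not, we put $M_{j+1}=M'$ and carry out the witness task for $\neg\psi$ in~$M'$.

All sets that we choose lie in $M_0$, so that we can always take the one with least index. The construction is thus a recursion on numbers with an arithmetical step, which is available in~$\aca_0$. Let $N=\bigcup_j N_j$, with a satisfaction relation from~$\aca_0^+$. We have $N\subseteq M_j$ for all~$j$.

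We claim that a $\Pi^1_k$- or $\Sigma^1_k$-sentence with $k\leq n+1$ and parameters in $N$ holds in $N$ if it holds in almost all~$M_j$. This is shown by induction on~$k$. Arithmetical sentences are absolute. For a universal sentence, we apply the induction hypothesis to each instance with a set from~$N$. For an existential sentence, a witness task adds some $V\in N$ such that $\theta(V)$ holds in all later models, and we apply the induction hypothesis to~$\theta(V)$. By the claim, $N$ satisfies $\aca_0$, $\varphi$ and $\R_n(P)$.

It remains to verify $\R_{n+1}(1+D)$ in $N$. Assume that $A$ is a well-order in the sense of $N$, that $S=(1+D)[A,\tau]$, and that the $\Pi^1_{n+1}$-sentence $\psi$ holds in~$N$. Consider a step at which the corresponding task is carried out. No descending sequence in $A$ is added to~$N$. Also, $\psi$ cannot fail in $M'$, since $\neg\psi$ would then hold in all later models and hence in~$N$. So $N$ contains the model $M'$ of $\psi\land\R_{n+1}(S)$, as required by~\eqref{eq:R}.
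\end{proof}

We apply Lemmas~\ref{lem:jump}(b) and~\ref{lem:reduction} with $P=0$, and with a trivial sentence $\varphi$ that mentions a given set. This yields the promised analogue of Schmerl's formula:

\begin{theorem}[$\aca_0$]\label{thm:schmerl}
For any predilator $D$, we have $\Diamond\R_{n+1}(1+D)$ precisely if $\Diamond\R_n(X\times\exp D)$ holds for every well-order~$X$.
\end{theorem}

In order to iterate this result, we show that the predilators $D^X_k$ from the introduction absorb constant summands. Here $k\geq 1$ is fixed, and $3$ is the order $\{0,1,2\}$.

\begin{lemma}[$\rca_0$]\label{lem:absorb}
For linear orders $X,X',Y$ and $y_0\in Y$, there is an embedding
\begin{equation*}
g:3+D^X_k(Y)+X'\to D^{3+X+X'}_k(Y)
\end{equation*}
that is natural in $(Y,y_0)$ and changes supports at most by adding~$y_0$. In particular we have $3+D^X_k+X'\preceq D^{3+X+X'}_k$.
\end{lemma}
\begin{proof}
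For $k=1$ we use the inclusion on the middle summand and $z\mapsto(z,\langle\rangle)$ on the other two. In the step we put $E=D^X_k$ and first embed $3+(\exp E)(Y)+X'$ into $(\exp(3+E+X'))(Y)$. For this purpose, we send the three initial elements to $\langle\rangle$, $\langle(0,y_0)\rangle$ and $\langle(1,y_0)\rangle$, a sequence $t$ to $t\conc\langle(2,y_0)\rangle$, and $x'\in X'$ to $\langle(x',y_0)\rangle$. Then we apply the embedding for $k$ to all exponents. For the last claim, replace $Y$ by $1+Y$ and let $y_0$ be the new element.
\end{proof}

We can now establish the remaining results from the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In this proof, $X$, $X'$ and $B$ range over well-orders. Statement~(ii) says that $U_E$ is collapsible for each $E$ of the form $D^X_n$. It follows that $U_E+X'$ is collapsible as well. Indeed, take a well-founded Bachmann-Howard fixed point $Y$ of $U_{E'}$ for $E'=D_n^{3+X+X'}$. Let $g$ be given by Lemma~\ref{lem:absorb}, with $y_0=\vartheta(\bot)$. We embed $U_E(Y)+X'$ into $U_{E'}(Y)$ by the identity on $1+Y^2$ and the maps $(\sigma,y)\mapsto(g(\sigma),y)$ and $x'\mapsto(g(x'),y_0)$. Then Lemma~\ref{lem:zero} applies. In view of Theorem~\ref{thm:iterated}, this shows that~(ii) is equivalent to
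\begin{equation*}
\forall X\,\Diamond\R_1(D^X_n).
\end{equation*}
In particular, both~(i) and~(ii) imply $\aca_0$. By Theorem~\ref{thm:schmerl}, statement~(i) is equivalent to $\forall X\,\Diamond\R_n(D^X_1)$. So it suffices to prove
\begin{equation*}
\forall X\,\Diamond\R_{m+1}(D^X_k)\quad\leftrightarrow\quad\forall X\,\Diamond\R_m(D^X_{k+1})
\end{equation*}
for $m,k\geq 1$. We have $D^X_k\preceq 1+D^X_k\preceq D^{3+X}_k$. By Lemma~\ref{lem:monotone} we may thus replace $D^X_k$ with $1+D^X_k$ on the left. Due to Theorem~\ref{thm:schmerl}, the left side is then equivalent to
\begin{equation*}
\forall X\,\forall B\,\Diamond\R_m(B\times\exp D^X_k).
\end{equation*}
For $B=1$ this gives the right side. The converse follows from
\begin{equation*}
B\times\exp D^X_k\preceq\exp(D^X_k+\{\top\})\preceq D^{3+X+1}_{k+1},
\end{equation*}
where the first relation is witnessed by $(b,t)\mapsto\langle(\top,b)\rangle\conc t$ and the second comes from Lemma~\ref{lem:absorb}.
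\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bi}]
By the theorem of J\"ager and Strahm~\cite{jaeger-strahm}, statement~(i) amounts to $\Diamond\R_{n+2}(1)$. For $D=0$ we have $D^X_{k+1}\cong\exp^kX$. So Theorem~\ref{thm:main} shows that~(i) holds precisely if $U_{\exp^nX}$ is collapsible for all well-orders~$X$. This implies~(ii), as noted after Lemma~\ref{lem:zero}.

For the converse, put $E=\exp^{n-1}X$. We embed $U_{\exp E}$ into $\exp(3+E)$ by
\begin{equation*}
\bot\mapsto\langle\rangle,\qquad(y,y')\mapsto\langle(1,y),(0,y')\rangle,\qquad(t,y)\mapsto t\conc\langle(2,y)\rangle.
\end{equation*}
By~(ii) we have a well-founded Bachmann-Howard fixed point $Y$ of $\exp^n(3+X)$. Put $y_0=\vartheta(\langle\rangle)$. If we apply the map from Lemma~\ref{lem:absorb} to all exponents, we get an embedding of $(\exp(3+E))(Y)$ into $(\exp^n(3+X))(Y)$ that adds at most $y_0$ to the supports. By Lemma~\ref{lem:zero}, the order $Y$ is a Bachmann-Howard fixed point of~$U_{\exp E}$.
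\end{proof}

\begin{remark}\label{rmk:table}
Let us account for the remaining lines of the table in the introduction. The first is Theorem~\ref{thm:iterated} with $D=0$. For the third we take $D(Y)=Y$. The segments of this dilator are just the well-orders, so that $\R_1(D)$ says that $\Diamond\R_1(X)$ holds for every well-order~$X$. By Theorems~\ref{thm:schmerl}, \ref{thm:main} and~\ref{thm:freund}, this is arithmetical transfinite recursion. The fourth line is Theorem~\ref{thm:main} with $n=1$ and $D=1$. Here $\R_2(2)$ expresses $\Pi^1_2$-reflection on models of $\Sigma^1_1$-dependent choice, which is equivalent to $\Sigma^1_1$-transfinite dependent choice by a theorem of C.~R\"uede~\cite{rueede}.
\end{remark}

\end{document}
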